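\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bi}{B_{\mathfrak{i}}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of a sharp bound on the lattice]
{A short proof of the sharp $L^p$ bound for the imaginary part of the
Beurling--Ahlfors operator on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp~$\ell^p$ bound~$p^\star-1$ of Domelevo and
Petermichl for a family of second-order Riesz transforms on~$\Z^N$, among them
the imaginary part of the discrete Beurling--Ahlfors operator. Using a lazy
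one-sided random walk, we obtain these operators as limits of projections of
ordinary martingale transforms on finite probability spaces. Burkholder's
inequality then applies as it stands. The proof uses no heat extension, no
stochastic calculus and no Bellman function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Burkholder~\cite{Bur84} proved that a martingale transform with coefficients
bounded by one has norm at most~$p^\star-1$ on~$L^p$, where
$p^\star=\max\{p,p/(p-1)\}$. His inequality reaches singular integrals through
stochastic representations, which were introduced by
Gundy--Varopoulos~\cite{GV79} and made into a source of sharp constants by
Ba\~nuelos--Wang~\cite{BW95}. For the real and imaginary parts of the
Beurling--Ahlfors operator in the plane, Nazarov--Volberg~\cite{NV04} obtained
the bound~$p^\star-1$, Ba\~nuelos--M\'endez-Hern\'andez~\cite{BMH03} gave a
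probabilistic proof, and Geiss--Montgomery-Smith--Saksman~\cite{GMSS10} showed
that the constant cannot be lowered. A proof of the same bound for the full
operator, conjectured by Iwaniec, appears in the recent preprint~\cite{A26}.

On the lattice, forward and backward differences give Riesz
transforms~$R_j^\pm$, and the underlying process has jumps.
Domelevo--Petermichl~\cite{DP14} proved the bound~$p^\star-1$ for the diagonal
combinations $\sum_j\alpha_jR_j^+R_j^-$, $|\alpha_j|\le1$, with a Bellman
function. Arcozzi--Domelevo--Petermichl~\cite{ADP16} recovered it from
differential subordination in continuous time, in the sense
of~\cite{BW95,Wan95}. The symbols of these operators also belong to the class
of Ba\~nuelos--Bogdan~\cite{BB07}, which arises when each jump of a martingale
is multiplied by a factor of modulus at most one.

The imaginary part of the discrete Beurling--Ahlfors operator,
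\[
  \Bi=-R_1^+R_2^--R_1^-R_2^+,
\]
is not diagonal. When the process jumps in one direction, the transformed
martingale jumps by a difference taken in the other direction, and
subordination fails. Domelevo and Petermichl~\cite{DP26} recently showed that
the norm is nevertheless~$p^\star-1$, and extended the bound to a family of
operators in every dimension. They derive weak formulations from the heat
equation and represent the operators by stochastic integrals against compound
Poisson processes. They then apply It\^o's formula to a smoothed version of
Burkholder's special function, and control the jump terms by separating a drift
and inserting fictitious intermediate points.

The purpose of this note is to deduce their theorem directly from Burkholder's
inequality in discrete time. We use a random walk that stays where it is with
probability~$1-\eps$ and otherwise moves forward along a coordinate axis. For
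$\Bi$, each step is revealed in two stages: first \emph{whether} the walk
moves, and then \emph{where} it moves. We keep the first martingale difference
and change the sign of the second. This is an ordinary martingale transform.
The symbol of its projection to the lattice is a geometric sum, which tends to
the symbol of~$\Bi$ when the number of steps tends to infinity and then
$\eps\to0$. The general case needs one more stage, which receives the
coefficient zero.

Two ideas are borrowed. Passing through the midpoint of two jumps, with
opposite signs before and after, is the geometric idea of~\cite{DP26}, where it
is compared with a construction of Treil~\cite{Tre13}. Our
Lemma~\ref{lem:projection} is a finite, discrete-time form of the projection
method of~\cite{GV79,BMH03,BB07}; that this method tolerates non-symmetric
processes was shown by Ba\~nuelos--Bielaszewski--Bogdan~\cite{BBB11}. What we
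add is the choice of a walk and a filtration for which the midpoint is a true
conditional expectation. The dissipation estimate at the centre of~\cite{DP26}
is then no longer needed, and a computation with characters replaces the
continuous-time representation.

We quote two results: Burkholder's inequality for the upper bound and, as
in~\cite{DP26}, the Euclidean lower bound of~\cite{GMSS10} for sharpness.

\section{Notations and main results}

\subsection{Notations and operators}

Throughout, $1<p<\infty$ and $q=p/(p-1)$, and functions are complex-valued.
With $e_1,\ldots,e_N$ the coordinate vectors of~$\Z^N$, put
\[
  \partial_j^+f(x)=f(x+e_j)-f(x),\qquad
  \partial_j^-f(x)=f(x)-f(x-e_j),\qquad
  \Delta=\sum_{j=1}^N\partial_j^+\partial_j^-.
\]
The Fourier transform is $\widehat f(\theta)=\sum_xf(x)e^{-i\theta\cdot x}$,
and~$d\theta$ is the normalised Haar measure of~$\T^N$. If
\[
  d_j=d_j(\theta):=e^{i\theta_j}-1,
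\]
then $\partial_j^+$, $\partial_j^-$ and~$-\Delta$ have the symbols $d_j$,
$-\overline{d_j}$ and~$\sum_j|d_j|^2$. The last one vanishes only
at~$\theta=0$. The discrete Riesz transforms are the Fourier multipliers
$R_j^\pm=\partial_j^\pm(-\Delta)^{-1/2}$.

\subsection{Second order Riesz transforms and main results}

We state the planar case first.

\begin{theorem}[Domelevo--Petermichl~\cite{DP26}]
\label{thm:imag}
The norm of~$\Bi$ on~$\ell^p(\Z^2)$ equals~$p^\star-1$.
\end{theorem}

In dimension~$N$, let~$\cA$ be a collection of disjoint two-element subsets
of~$\{1,\ldots,N\}$, and let~$\cA'$ be the set of remaining indices. We
write~$j'$ for the partner of~$j$ in~$\cA$, with $j'=j$ if~$j\in\cA'$. Given
complex numbers~$\alpha_j$ with
\begin{equation}
\label{eq:alpha}
  |\alpha_j|\le1,\qquad\alpha_{j'}=\alpha_j,
\end{equation}
the operators considered in~\cite{DP26} are
\begin{equation}
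\label{eq:R}
  R^2_{\alpha,\cA}
  =\sum_{j\in\cA'}\alpha_jR_j^+R_j^-
  +\sum_{\{j,k\}\in\cA}\alpha_j\bigl(R_j^+R_k^-+R_k^+R_j^-\bigr)
  =\sum_{j=1}^N\alpha_jR_j^+R_{j'}^-.
\end{equation}

\begin{theorem}[Domelevo--Petermichl~\cite{DP26}]
\label{thm:main}
For all~$N$, all~$\cA$ and all~$\alpha$ satisfying~\eqref{eq:alpha},
\begin{equation}
\label{eq:main}
  \bigl\|R^2_{\alpha,\cA}\bigr\|_{\ell^p(\Z^N)\to\ell^p(\Z^N)}\le p^\star-1.
\end{equation}
The constant is sharp: for every~$N\ge2$ and every~$\cA$, equality holds for
some such~$\alpha$.
\end{theorem}

The operator~$\Bi$ corresponds to $N=2$, $\cA=\{\{1,2\}\}$
and~$\alpha=(-1,-1)$.

\section{Symbols and weak formulations}
\label{sec:weak}

Call a measurable function~$m$ on~$\T^N$ \emph{admissible} if $|m|\le1$ almost
everywhere and
\begin{equation}
\label{eq:admissible}
  \Bigl|\int_{\T^N}m\,\widehat f\;\overline{\widehat g}\,d\theta\Bigr|
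  \le(p^\star-1)\,\|f\|_p\|g\|_q
\end{equation}
for all finitely supported~$f$ and~$g$. By dominated convergence, an almost
everywhere limit of a sequence of admissible functions is admissible. By
Parseval's identity and duality, a Fourier multiplier with an admissible symbol
has norm at most~$p^\star-1$ on~$\ell^p(\Z^N)$.

Split $d_j=s_j+a_j$ into its symmetric and antisymmetric parts,
\[
  s_j:=\frac{d_j+d_{j'}}2,\qquad a_j:=\frac{d_j-d_{j'}}2,
  \qquad\text{so that}\qquad
  |s_j|^2-|a_j|^2=\frac{d_j\overline{d_{j'}}+d_{j'}\overline{d_j}}2.
\]
Since $\alpha_{j'}=\alpha_j$, the symbol of~$-R^2_{\alpha,\cA}$ is
\begin{equation}
\label{eq:symbol}
  m_{\alpha,\cA}
  =\frac{\sum_j\alpha_j\,d_j\overline{d_{j'}}}{\sum_j|d_j|^2}
  =\frac{\sum_j\alpha_j\bigl(|s_j|^2-|a_j|^2\bigr)}{\sum_j|d_j|^2}.
\end{equation}
To prove~\eqref{eq:main} it is enough to show that this function is admissible.

\section{Stochastic representations in discrete time}
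\label{sec:stoch}

\subsection{Martingale transforms and Burkholder's inequality}

Let~$\Omega$ be a finite probability space, with inner product
$\langle F,G\rangle=\E[F\overline G]$. Let
$\{\emptyset,\Omega\}=\cF_0\subset\cdots\subset\cF_L=2^\Omega$ be a filtration,
with conditional expectations~$\E_l$. A \emph{martingale transform} on~$\Omega$
is an operator
\[
  SF=\sum_{l=1}^Lv_l\,(\E_lF-\E_{l-1}F),
\]
where each~$v_l$ is $\cF_{l-1}$-measurable and~$|v_l|\le1$. Burkholder's
inequality states that, for every such~$S$ and every~$F$,
\begin{equation}
\label{eq:burkholder}
  \|SF\|_{L^p(\Omega)}\le(p^\star-1)\,\|F\|_{L^p(\Omega)}.
\end{equation}
See~\cite{Bur84} for real scalars and~\cite{Bur88,Bur91} for complex ones. The
$l$-th term of~$SF$ lies in the range of the orthogonal
projection~$\E_l-\E_{l-1}$, and therefore
\begin{equation}
\label{eq:form}
  \langle SF,F\rangle=\sum_{l=1}^L\E\bigl[v_l\,|\E_lF-\E_{l-1}F|^2\bigr].
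\end{equation}

\subsection{Random walks and the projection to the lattice}

A martingale transform of a single step of a random walk already determines an
admissible function.

\begin{lemma}
\label{lem:projection}
Let~$S$ be a martingale transform on a finite probability space~$\Omega$. Let
$\xi:\Omega\to\Z^N$, put $\chi_\theta=e^{i\theta\cdot\xi}$, and suppose that
$|\E\chi_\theta|<1$ for almost every~$\theta$. Then
\[
  m(\theta)=\frac{\langle S\chi_\theta,\chi_\theta\rangle}{1-|\E\chi_\theta|^2}
\]
is admissible.
\end{lemma}

Note that the denominator is the variance of~$\chi_\theta$.

\begin{proof}
On the product probability space~$\Omega^n$ consider
\[
  X(\omega)=\xi(\omega_1)+\cdots+\xi(\omega_n),
  \qquad
  S_n=\sum_{k=1}^nI^{\otimes(k-1)}\otimes S\otimes\E_0^{\otimes(n-k)}.
\]
The operator~$S_n$ is a martingale transform. Indeed, reveal
$\omega_1,\ldots,\omega_n$ in turn, each one along the filtration~$(\cF_l)$.
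The conditional expectations of the resulting filtration are
$\E_{k,l}=I^{\otimes(k-1)}\otimes\E_l\otimes\E_0^{\otimes(n-k)}$ in
lexicographic order, with $\E_{k,L}=\E_{k+1,0}$. We have
$S_n=\sum_{k,l}v_l(\omega_k)(\E_{k,l}-\E_{k,l-1})$, and~$v_l(\omega_k)$ is known
at stage~$(k,l-1)$.

Since $e^{i\theta\cdot X}=\chi_\theta^{\otimes n}$ and~$|\chi_\theta|=1$,
\[
  m_n(\theta):=\bigl\langle S_ne^{i\theta\cdot X},e^{i\theta\cdot X}\bigr\rangle
  =\langle S\chi_\theta,\chi_\theta\rangle\sum_{k=1}^n|\E\chi_\theta|^{2(n-k)}.
\]
Thus $m_n\to m$ almost everywhere, and it remains to check that~$m_n$ is
admissible. The bound $|m_n|\le1$ follows from~\eqref{eq:burkholder} with
exponent~$2$.

For finitely supported~$f,g$ and~$x\in\Z^N$, define the random variables
$F_x=f(x+X)$ and~$G_x=g(x+X)$. The operator~$S_n$ acts on~$\omega$ only. Hence
the Fourier transforms in~$x$ of~$S_nF_x$ and~$G_x$ are
$\widehat f(\theta)\,S_ne^{i\theta\cdot X}$ and
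$\widehat g(\theta)\,e^{i\theta\cdot X}$. Parseval's identity for each
fixed~$\omega$, averaged over~$\omega$, gives
\[
  \int_{\T^N}m_n\,\widehat f\;\overline{\widehat g}\,d\theta
  =\sum_{x\in\Z^N}\langle S_nF_x,G_x\rangle.
\]
By H\"older's inequality and~\eqref{eq:burkholder}, the modulus of the
right-hand side is at most
\[
  (p^\star-1)\Bigl(\sum_x\E|f(x+X)|^p\Bigr)^{1/p}
  \Bigl(\sum_x\E|g(x+X)|^q\Bigr)^{1/q}
  =(p^\star-1)\,\|f\|_p\|g\|_q.\qedhere
\]
\end{proof}

\section{The lazy walk and the sharp bounds}
\label{sec:proof}

Fix $0<\eps<1$. We treat the plane first because it shows the mechanism. The
general proof in Subsection~\ref{sec:general} does not depend on it.

\subsection{The $\ell^p$ bound for~$\Bi$}
\label{sec:plane}

Let $\Omega=\{0,e_1,e_2\}$ with masses $1-\eps$, $\eps/2$, $\eps/2$, and
let~$\xi$ be the identity map. Let~$\eta$ be the indicator of~$\{\xi\ne0\}$,
let~$\cF_1$ be generated by~$\eta$, and take $L=2$, $v_1=1$, $v_2=-1$. The
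values of~$\chi_\theta$ are $1$, $1+s_1+a_1$ and~$1+s_1-a_1$, so its two
martingale differences are $(\eta-\eps)s_1$ and~$\pm\eta a_1$. Their second
moments are $\eps(1-\eps)|s_1|^2$ and~$\eps|a_1|^2$. By~\eqref{eq:form} and
Lemma~\ref{lem:projection},
\[
  \frac{(1-\eps)|s_1|^2-|a_1|^2}{(1-\eps)|s_1|^2+|a_1|^2}
\]
is admissible. As $\eps\to0$ it tends, for~$\theta\ne0$, to
$2\operatorname{Re}(d_1\overline{d_2})/(|d_1|^2+|d_2|^2)$, which is the symbol
of~$\Bi$.

\subsection{The $\ell^p$ bound for~$R^2_{\alpha,\cA}$}
\label{sec:general}

Let $\Omega=\{1,\ldots,N\}\times\{0,1\}$ with independent
coordinates~$(J,\eta)$, where~$J$ is uniform and $\eta=1$ with
probability~$\eps$. The step of the walk is
\[
  \xi=\eta\,e_J,\qquad\text{so that}\qquad\chi_\theta=1+\eta\,d_J.
\]
Let~$\cF_1$ be generated by the unordered set~$\{J,J'\}$, let~$\cF_2$ be
generated by this set and~$\eta$, and let $\cF_3=2^\Omega$. Both~$\alpha_J$
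and~$s_J$ are $\cF_1$-measurable. In particular the coefficients
\[
  v_1=0,\qquad v_2=\alpha_J,\qquad v_3=-\alpha_J
\]
define a martingale transform~$S$. Averaging first over the exchange of~$J$
and~$J'$, and then over~$\eta$, we find $\E_2\chi_\theta=1+\eta s_J$ and
$\E_1\chi_\theta=1+\eps s_J$. Hence
\[
  \E_2\chi_\theta-\E_1\chi_\theta=(\eta-\eps)\,s_J,
  \qquad
  \E_3\chi_\theta-\E_2\chi_\theta=\eta\,a_J,
\]
and~\eqref{eq:form} gives
\begin{equation}
\label{eq:numerator}
  \langle S\chi_\theta,\chi_\theta\rangle
  =\frac\eps N\sum_j\alpha_j\bigl((1-\eps)|s_j|^2-|a_j|^2\bigr).
\end{equation}
The variance of~$\chi_\theta$ is that of~$\eta d_J$, namely
\begin{equation}
\label{eq:denominator}
  1-|\E\chi_\theta|^2
  =\frac\eps N\Bigl(\sum_j|d_j|^2-\frac\eps N\Bigl|\sum_jd_j\Bigr|^2\Bigr).
\end{equation}
It is positive for~$\theta\ne0$ by the Cauchy--Schwarz inequality. By
Lemma~\ref{lem:projection}, the quotient of~\eqref{eq:numerator}
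by~\eqref{eq:denominator} is admissible. As $\eps\to0$ this quotient tends
to~\eqref{eq:symbol} at every~$\theta\ne0$. So~$m_{\alpha,\cA}$ is admissible,
which proves~\eqref{eq:main}.\qed

\begin{remark}
Over one whole step,
$S\chi_\theta=\alpha_J(\eta\,d_{J'}-\eps s_J)$. When the walk moves in the
direction~$J$, the transform sees the difference in the direction~$J'$. This is
the failure of subordination met in~\cite{DP26}. It disappears once~$\cF_2$ is
part of the filtration.
\end{remark}

\subsection{Sharpness}
\label{sec:sharp}

We carry out the standard mesh refinement indicated in~\cite{DP26}. It rests on
the following scalar case of~\cite[Proposition~3.4]{GMSS10}. Let $N\ge2$, and
let $\mu\in C^\infty(\R^N\setminus\{0\})$ be real, even and homogeneous of
degree zero, with maximum~$1$ and minimum~$-1$. Then the bounded Fourier
multiplier~$T_\mu$ on~$L^p(\R^N)$ with symbol~$\mu$ has norm at
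least~$p^\star-1$.

Let~$\alpha$ be real and satisfy~\eqref{eq:alpha}. Suppose that $|\alpha_j|=1$
on some pair of~$\cA$, or that~$\alpha$ takes both values~$\pm1$ on~$\cA'$.
Such an~$\alpha$ exists for every~$\cA$ when~$N\ge2$, and~$\Bi$ is an example.
The function
\[
  \mu(\zeta)=|\zeta|^{-2}\sum_j\alpha_j\zeta_j\zeta_{j'}
\]
is bounded by~$1$ in modulus. It takes both values~$\pm1$, at the points
$e_j\pm e_{j'}$ in the first case and at two coordinate vectors in the second.
Thus $\|T_\mu\|\ge p^\star-1$.

Let~$C$ be the norm of~$R^2_{\alpha,\cA}$ on~$\ell^p(\Z^N)$. Applying the
operator to~$-\Delta u$, with~$u$ finitely supported, we get
\[
  \Bigl\|\sum_j\alpha_j\,\partial_j^+\partial_{j'}^-u\Bigr\|_p
  \le C\,\|\Delta u\|_p.
\]
Take $u(x)=\varphi(hx)$ with $\varphi\in C_c^\infty(\R^N)$ and~$0<h<1$. By
Taylor's formula,
$h^{-2}\partial_j^+\partial_k^-u(x)=\varphi_{x_jx_k}(hx)+O(h)$ uniformly
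in~$x$, and only $O(h^{-N})$ lattice points contribute. Multiply the inequality
by~$h^{N/p-2}$ and let~$h\to0$. The Riemann sums converge, and we obtain
\[
  \Bigl\|\sum_j\alpha_j\,\varphi_{x_jx_{j'}}\Bigr\|_{L^p(\R^N)}
  \le C\,\Bigl\|\sum_j\varphi_{x_jx_j}\Bigr\|_{L^p(\R^N)}.
\]
This says that $\|T_\mu\psi\|_p\le C\|\psi\|_p$ whenever~$\psi$ is the Laplacian
of a test function. Such~$\psi$ are dense in~$L^p(\R^N)$, because a function
in~$L^q(\R^N)$ that annihilates all of them is harmonic, and hence zero.
Therefore $C\ge\|T_\mu\|\ge p^\star-1$. Together with~\eqref{eq:main}, this
completes the proofs of Theorems~\ref{thm:imag} and~\ref{thm:main}.\qed

\section*{AI disclosure statement}

This note and its proof were produced by Claude, an AI system built by
Anthropic. The theorems are those of~\cite{DP26}, and the ideas taken from
earlier work are identified in the introduction.

\end{document}
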